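# A short proof of the Obata theorems on quaternionic contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Petkov and Vassilev characterized the 3-Sasakian sphere by a horizontal Hessian equation, among complete quaternionic contact manifolds of dimension greater than seven. They deduced rigidity in the Lichnerowicz estimate for the sub-Laplacian. We give a short proof of both results. The torsion of the Biquard connection vanishes by three applications of $d^2=0$ and one lemma of linear algebra. The structure is then identified without any conformal geometry.

## 1. Introduction

Throughout, $M$ is a connected quaternionic contact (qc) manifold of dimension $4n+3$ with $n\ge2$. Its horizontal bundle is $(H,g)$, its Biquard connection is $\nabla$, and its associated Riemannian metric is $h=g+\sum_s\eta_s^2$. The remaining notation is recalled in §2.

**Theorem A.** *Suppose that $(M,h)$ is complete and that a non-constant smooth function $f$ satisfies*
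$$\nabla^2f(X,Y)=-f\,g(X,Y)-\sum_{s=1}^3df(\xi_s)\,\omega_s(X,Y),\qquad X,Y\in H.\tag{1}$$
*Then there is an isometry from $(M,h)$ onto the unit sphere $S^{4n+3}$ that carries the qc structure to the standard 3-Sasakian one.*

**Theorem B.** *Suppose that $M$ is compact and that, for a constant $k_0>0$,*
$$\mathcal L:=\mathrm{Ric}+\frac{2(4n+5)}{2n+1}T^0+\frac{6(2n^2+5n-1)}{(n-1)(2n+1)}U\ \ge\ k_0\,g\quad\text{on }H.$$
*Then the first positive eigenvalue of the sub-Laplacian satisfies $\lambda_1\ge\frac n{n+2}k_0$. If equality holds, $M$ is qc-homothetic to the 3-Sasakian unit sphere. Conversely, on such a manifold equality holds with the largest admissible $k_0$.*

### Previous work

Ivanov, Petkov and Vassilev proved the inequality of Theorem B in [IPV1]. They also showed there that equality leads to (1), and they treated the qc-Einstein case. They proved Theorems A and B in full in [IPV2]. To my knowledge that is the only proof in the literature; it is outlined in the survey [IV2]. Mohamed and Vassilev [MV] proved a compact seven-dimensional analogue under an additional positivity hypothesis.

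The proof in [IPV2] has five stages.

1. Traces of the curvature tensor, and a formula for its $[-1]$-component, express the torsion through one unknown function.
2. An elliptic equation and Aronszajn's unique continuation theorem show that the horizontal gradient of $f$ is nonzero on a dense set.
3. The horizontal covariant derivatives of the torsion are computed. They are inserted into a formula for $R(\xi,X,Y,Z)$ and a third-order Ricci identity, which shows that the unknown function vanishes.
4. Obata's Riemannian theorem identifies the metric.
5. The qc conformal curvature, the local flatness theorem of [IV1], a qc Liouville theorem and a monodromy argument identify the qc structure.

### What is new

The contribution of this paper is the proof. We keep the plan of [IPV2], namely to show that the torsion vanishes and then apply Obata's theorem, but we use no result of that paper.

* Stages 1 and 3 are replaced by three exterior differentiations (§4) and a pointwise lemma (§3). The only curvature involved is that of the rank-three bundle of complex structures. No coefficient in the argument depends on $n$.
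* Stage 2 is not needed.
* Stage 5 is replaced by the observation that a certain three-dimensional space of matrices is constant along the sphere (§5). In particular, the Liouville theorem is neither used nor reproved.

The proof of Theorem A quotes only Obata's theorem and the general facts (F1)–(F4) below, all of which [IPV2] also uses. For completeness, §6 derives Theorem B from Theorem A by a rearrangement of the Bochner argument of [IPV1].

## 2. Background

The letters $X,Y,Z$ denote horizontal vectors and $A,A'$ arbitrary ones. The indices $s,t$ run over $1,2,3$, and $(i,j,k)$ is any cyclic permutation of $(1,2,3)$. We write $\Phi\doteq\Phi'$ when two forms have the same restriction to $H$. For a 2-form $\sigma$ and a 1-form $\theta$, the value $(\sigma\wedge\theta)(X,Y,Z)$ is the cyclic sum of $\sigma(X,Y)\theta(Z)$.

A qc structure is a codimension-three distribution $H$ with a metric $g$. Locally $H$ is the common kernel of 1-forms $\eta_1,\eta_2,\eta_3$ with
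$$d\eta_s\doteq2\omega_s,\qquad\omega_s(X,Y)=g(I_sX,Y),$$
where the $I_s$ are orthogonal complex structures on $H$ and $I_iI_j=I_k$. The *frame* $(\eta_s)$ is determined up to an $SO(3)$-valued function. A qc-homothety multiplies $\eta$ and $g$ by a positive constant.

The Reeb fields $\xi_s$ are dual to the $\eta_s$ and span the $h$-orthogonal complement $V$ of $H$. We extend $\omega_s$ by $\iota_{\xi_t}\omega_s=0$. The orthogonal projection of $\mathrm{End}(H)$ onto the commutant of the $I_s$ is
$$\Pi\Psi=\tfrac14\Big(\Psi-\sum_sI_s\Psi I_s\Big).$$

The following facts hold on every qc manifold with $n\geq2$. They are due to Biquard [B] and to Ivanov, Minchev and Vassilev [IMV]. They are collected in [IV1, §2] and [IPV1, §2].

**(F1)** The connection $\nabla$ preserves $H$, $V$ and $h$. There are local 1-forms $\alpha_s$ with
$$\nabla I_i=-\alpha_j\otimes I_k+\alpha_k\otimes I_j,\qquad\nabla\xi_i=-\alpha_j\otimes\xi_k+\alpha_k\otimes\xi_j.$$

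**(F2)** The torsion of $\nabla$ is given by
$$T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s,\qquad T(\xi_i,\xi_j)=-S\xi_k-[\xi_i,\xi_j]_H,$$
$$T(\xi_s,X)=T_sX,\qquad T_s=\tfrac14[I_s,\tau]+I_su.$$
Here $S$ is the normalized qc scalar curvature, and $\tau,u$ are symmetric trace-free endomorphisms of $H$ with $\Pi\tau=0$ and $\Pi u=u$. The usual torsion tensors are $T^0=g(\tau\cdot,\cdot)$ and $U=g(u\cdot,\cdot)$.

**(F3)** The 2-forms $\rho_i=\frac12(d\alpha_i+\alpha_j\wedge\alpha_k)$ satisfy
$$\rho_s(X,I_sY)=-\tfrac12\big[T^0(X,Y)+T^0(I_sX,I_sY)\big]-2U(X,Y)-Sg(X,Y).$$
In terms of the symmetric endomorphism $L=\frac12\tau+u+\frac S2\mathrm{Id}$ of [IV1], this reads
$$\rho_s(X,Y)=-g\big((I_sL+LI_s)X,Y\big).\tag{2}$$

**(F4)** If $\tau=u=0$ on an open set, then $V$ is integrable there.

We also use **Obata's theorem** [O]: a complete connected Riemannian manifold $(M,h)$ of dimension at least two that carries a non-constant solution of $\mathrm{Hess}^hf=-fh$ is isometric to the unit sphere.

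### Rules of calculation

For a triple of forms $(\phi_s)$ that rotates with the frame, the covariant exterior derivative is
$$D\phi_i=d\phi_i+\alpha_j\wedge\phi_k-\alpha_k\wedge\phi_j.$$
As for any $SO(3)$-connection, $d^2=0$ gives
$$D^2\phi_i=2(\rho_j\wedge\phi_k-\rho_k\wedge\phi_j),\qquad D\rho_i=0.\tag{3}$$

Let $\Phi^H$ be the form that agrees with $\Phi$ on $H$ and is annihilated by every $\iota_{\xi_s}$. Then $\Phi=\Phi^H+\sum_s\eta_s\wedge\iota_{\xi_s}\Phi$ up to terms with at least two factors $\eta$. Hence
$$d\Phi\doteq d(\Phi^H)+2\sum_s\omega_s\wedge\iota_{\xi_s}\Phi.\tag{4}$$

To check a tensorial identity at a point $p$, we may rotate the frame, without changing it at $p$, so that all $\alpha_s$ vanish at $p$. We do this whenever we use (4). At $p$ we then have $D=d$ and $\nabla\omega_s=0$. Since $T(H,H)\subset V$, we also have $d\omega_s\doteq0$ at $p$.

## 3. Linear algebra

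In this section $H$ is a single fibre. Fix a nonzero $N\in H$ and put
$$N_s=I_sN,\qquad\theta_s=g(N_s,\cdot),\qquad W=\mathrm{span}(N,N_1,N_2,N_3),\qquad E=W^\perp.$$
Since $n\ge2$, the quaternionic subspace $E$ is nonzero, so the forms $\omega_s|_E$ are linearly independent.

For 1-forms $\beta_s$, vectors $X,Y\in E$ and $w\in W$, the value of $\sum_s\omega_s\wedge\beta_s$ on $(X,Y,w)$ is $\sum_s\beta_s(w)\omega_s(X,Y)$. Therefore:

> $(\ast)$ If $\sum_s\omega_s\wedge\beta_s$ vanishes on $E\times E\times W$, then every $\beta_s$ vanishes on $W$.

**Lemma 1.** *Let $L$ be a symmetric endomorphism of $H$ and define $\rho_s$ by (2). Suppose there are 1-forms $\beta_{is}$ such that, for every cyclic $(i,j,k)$,*
$$\rho_k\wedge\theta_j-\rho_j\wedge\theta_k=\sum_s\omega_s\wedge\beta_{is}.\tag{5}$$
*Then there are numbers $\ell,\mu$ such that*
$$\rho_i=\ell\,\omega_i+\mu\,\theta_j\wedge\theta_k,\qquad\beta_{ii}=0,\qquad\beta_{ik}=\ell\,\theta_j.\tag{6}$$
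*Moreover, writing $v\otimes v$ for the map $X\mapsto g(v,X)v$,*
$$2L=-\ell\,\mathrm{Id}+\mu\Big(N\otimes N-\sum_sN_s\otimes N_s\Big).\tag{7}$$

*Proof.* We may assume $|N|=1$. Two properties follow directly from (2).

* (a) $\rho_s(I_sX,I_sY)=\rho_s(X,Y)$.
* (b) If $(e_m)$ is an orthonormal basis of a quaternionic subspace, then $\sum_m\rho_s(e_m,I_se_m)=-2\sum_mg(Le_m,e_m)$ does not depend on $s$.

*Step 1.* Evaluate (5) on $(X,Y,N_j)$ with $X,Y\in E$. This shows that $\rho_k|_E$ is a linear combination of the $\omega_s|_E$. Pullback by $I_k$ changes the signs of $\omega_i$ and $\omega_j$, so (a) gives $\rho_k|_E=\ell\,\omega_k|_E$. By (b), $\ell$ does not depend on $k$.

The forms $\sigma_s=\rho_s-\ell\omega_s$ vanish on $E\times E$ and still satisfy (a) and (b). Equation (5) becomes
$$\sigma_k\wedge\theta_j-\sigma_j\wedge\theta_k=\sum_s\omega_s\wedge\gamma_{is},\tag{8}$$
with $\gamma_{ii}=\beta_{ii}$, $\gamma_{ij}=\beta_{ij}+\ell\theta_k$ and $\gamma_{ik}=\beta_{ik}-\ell\theta_j$. By $(\ast)$, all $\gamma_{is}$ vanish on $W$.

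*Step 2.* Let $Z\perp N_j,N_k$. Evaluating (8) on $(N,N_i,Z)$ and on $(N_j,N_k,Z)$ gives
$$\gamma_{ii}(Z)=0,\qquad\sigma_j(N_j,Z)+\sigma_k(N_k,Z)=\gamma_{ii}(Z).\tag{9}$$
Evaluating it on $(N,N_j,Z)$ and on $(N,N_k,Z)$ gives
$$\gamma_{ij}(Z)=-\sigma_k(N,Z),\qquad\gamma_{ik}(Z)=\sigma_j(N,Z).\tag{10}$$

If $Z\in E\oplus\mathbb RN$, then (9) holds for all three cyclic permutations, so $\sigma_s(N_s,Z)=0$ for each $s$. By (a), $\sigma_s(N,\cdot)$ vanishes on $E\oplus\mathbb RN_s$. Now (9) and (10) show that all $\gamma_{is}$ vanish on $E$, and hence on $H$.

Taking $Z=N_i$ in (10) then gives $\sigma_j(N,N_i)=\sigma_k(N,N_i)=0$. Thus $\iota_N\sigma_s=0$ for each $s$, and by (a) also $\iota_{N_s}\sigma_s=0$.

*Step 3.* Equation (8) now says $\sigma_k\wedge\theta_j=\sigma_j\wedge\theta_k$. Contracting with $N_j$ gives $\sigma_k=\theta_j\wedge\iota_{N_j}\sigma_k$, so both sides of that equation vanish. Therefore each $\sigma_i$ is divisible by both $\theta_j$ and $\theta_k$, that is, $\sigma_i=\mu_i\theta_j\wedge\theta_k$. By (b) the three $\mu_i$ are equal. This proves (6).

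Under (2), the endomorphism $v\otimes v$ produces the forms $-g(v,\cdot)\wedge g(I_sv,\cdot)$. It follows that the endomorphism defined by (7) produces the forms $\rho_s$ of (6). Its difference from $L$ therefore anticommutes with $I_1$, $I_2$ and $I_1I_2$, and so is zero. ∎

Formula (7) corresponds to the expressions for $T^0$ and $U$ obtained in stage 1 of [IPV2].

## 4. The torsion vanishes

For a smooth function $f$, let $N$ be its horizontal gradient and write $\nabla^2f(A,A')=(\nabla_Adf)(A')$. Put
$$f_s=df(\xi_s),\qquad a_s=Df_s=\nabla^2f(\cdot,\xi_s),\qquad\theta_s=h(I_sN,\cdot).$$
Thus $\theta_s$ vanishes on $V$ and $\theta_s(X)=-df(I_sX)$. Every 1-form $\phi$ satisfies
$$d\phi(A,A')=(\nabla_A\phi)(A')-(\nabla_{A'}\phi)(A)+\phi(T(A,A')).\tag{11}$$
For $\phi=df$ this gives
$$\nabla^2f(\xi_s,X)=a_s(X)-df(T_sX).\tag{12}$$

**Proposition 2.** *Let $f$ satisfy (1). On the open set $O=\{N\ne0\}$ we have $\tau=u=0$, $S=2$, and*
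$$a_i(X)=df(I_iX),\qquad a_i(\xi_i)=-f,\qquad a_i(\xi_j)=-f_k,\qquad a_i(\xi_k)=f_j.\tag{13}$$

*Proof.* Equation (1) says
$$\nabla_XN=-fX-\sum_sf_sI_sX.\tag{14}$$
By (11) and (F1),
$$D\theta_i(A,A')=h(I_i\nabla_AN,A')-h(I_i\nabla_{A'}N,A)+\theta_i(T(A,A')).$$
Using (14) and (12) respectively, we obtain
$$D\theta_i\doteq-2(f\omega_i+f_j\omega_k-f_k\omega_j),\tag{15}$$
$$D\theta_i(\xi_s,X)=-a_s(I_iX)-df([I_i,T_s]X).\tag{16}$$
We now use (3) three times.

**First identity: $D^2\theta_i$.** Apply (4) to $\Phi=D\theta_i$. By (3), (15) and (16),
$$\begin{aligned}\rho_k\wedge\theta_j-\rho_j\wedge\theta_k\doteq{}&df\wedge\omega_i+a_j\wedge\omega_k-a_k\wedge\omega_j\\&+\sum_s\omega_s\wedge\big(a_s\circ I_i+df\circ[I_i,T_s]\big).\end{aligned}$$
This has the form (5), so Lemma 1 applies at each point of $O$. By (7), $\ell$ and $\mu$ are smooth functions on $O$ that do not depend on the frame. The last two assertions of (6) read
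$$df+a_i\circ I_i+df\circ[I_i,T_i]\doteq0,\tag{17}$$
$$a_j+a_k\circ I_i+df\circ[I_i,T_k]\doteq\ell\,\theta_j.\tag{18}$$

By (F2), $T_i=\frac12[I_i,L]+I_iu$. The first summand anticommutes with $I_i$ and the second commutes with it, so $[I_i,T_i]I_i=[I_i,L]$. This endomorphism is symmetric, and by (7) it sends $N$ to $\mu|N|^2N_i$. Composing (17) on the right with $I_i$ therefore gives
$$a_i\doteq c\,\theta_i,\qquad c=\mu|N|^2-1.\tag{19}$$

**Second identity: $D\rho_i$.** By (3), (4) and (6),
$$0\doteq d(\ell\omega_i+\mu\,\theta_j\wedge\theta_k)+2\sum_s\omega_s\wedge\iota_{\xi_s}\rho_i.$$
Here $d\omega_i\doteq0$, and by (15) the restrictions of $d\theta_j$ and $d\theta_k$ to $H$ are combinations of the $\omega_s$. Hence
$$d\mu\wedge\theta_j\wedge\theta_k\doteq\sum_s\omega_s\wedge\beta_s$$
for some 1-forms $\beta_s$. The left side vanishes on $E\times E\times W$, so $\beta_s|_W=0$ by $(\ast)$. Evaluating on $(N,N_j,N_k)$ gives
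$$d\mu(N)=0.\tag{20}$$

**Third identity: $D^2f_i$.** Apply (4) to $\Phi=a_i=Df_i$. By (3), (15) and (19),
$$2(f_k\rho_j-f_j\rho_k)\doteq dc\wedge\theta_i-2c(f\omega_i+f_j\omega_k-f_k\omega_j)+2\sum_sa_i(\xi_s)\omega_s.\tag{21}$$
Inserting (6), we see that on $H$ the 2-form
$$(dc-2\mu f_j\theta_j-2\mu f_k\theta_k)\wedge\theta_i$$
is a linear combination of the $\omega_s$. It vanishes on $E\times E$, so it vanishes on $H\times H$. Evaluating it on $(N,N_i)$ gives
$$dc(N)=0.\tag{22}$$

**Conclusion.** By (14), the derivative of $|N|^2$ along $N$ is $-2f|N|^2$. So (19), (20) and (22) give
$$0=dc(N)=-2f\mu|N|^2.$$
Since $df\neq0$ on $O$, the set where $f\ne0$ is dense in $O$. Hence $\mu=0$ on $O$.

By (7), we now have $\tau+2u+S\,\mathrm{Id}=-\ell\,\mathrm{Id}$. Taking the trace and applying $\Pi$ gives $S=-\ell$ and $\tau=u=0$. Also $c=-1$, so (19) is the first equation of (13).

Since $T_k=0$ and $\theta_k\circ I_i\doteq\theta_j$, equation (18) gives $\ell=-2$. Thus $S=2$ and $\rho_s\doteq-2\omega_s$. Finally, (21) reduces to
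$$\sum_sa_i(\xi_s)\omega_s=-f\omega_i-f_k\omega_j+f_j\omega_k,$$
which is the rest of (13). ∎

## 5. Proof of Theorem A

### The metric

By Proposition 2, (F2) and (F4), on $O$ we have $T(\xi_s,X)=0$ and $T(\xi_i,\xi_j)=-2\xi_k$. Define a tensor $K$ by
$$\begin{gathered}K_XY=-\sum_s\omega_s(X,Y)\xi_s,\qquad K_X\xi_s=K_{\xi_s}X=I_sX,\\K_{\xi_i}\xi_j=-K_{\xi_j}\xi_i=\xi_k,\qquad K_{\xi_s}\xi_s=0.\end{gathered}\tag{23}$$
Each $K_A$ is skew-symmetric, and $K_AA'-K_{A'}A=-T(A,A')$ on $O$. So on $O$ the Levi-Civita connection of $h$ is $\nabla^h=\nabla+K$. Comparing (23) with (1) and (13) gives
$$\mathrm{Hess}^hf(A,A')=\nabla^2f(A,A')-df(K_AA')=-f\,h(A,A')\tag{24}$$
on $O$.

On the interior of $M\setminus O$ we have $N=0$, so $f=0$ there by the trace of (1). Thus $\mathrm{Hess}^hf=-fh$ holds on that interior too. By continuity it holds on all of $M$. By Obata's theorem we may identify $(M,h)$ with the unit sphere in $\mathbb R^{4n+4}$.

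Along unit-speed geodesics $f''=-f$, so the non-constant function $f$ cannot vanish on a nonempty open set. Hence $O$ is dense, and $\nabla^h=\nabla+K$ on all of $M$.

### The qc structure

This step adapts the familiar description of 3-Sasakian manifolds by their hyperkähler cones [BGM].

Let $x$ be the position vector, so that $\mathbb R^{4n+4}=H_x\oplus V_x\oplus\mathbb Rx$. Extend the $I_s$ to orthogonal complex structures $J_s(x)$ on $\mathbb R^{4n+4}$ by
$$J_ix=\xi_i,\qquad J_i\xi_i=-x,\qquad J_i\xi_j=\xi_k,\qquad J_i\xi_k=-\xi_j.$$
They satisfy $J_iJ_j=J_k$, and their span $\mathcal Q_x\subset\mathrm{End}(\mathbb R^{4n+4})$ does not depend on the frame. We claim that it does not depend on $x$.

Extend $\nabla$ to the trivial bundle $TM\oplus\mathbb Rx$ by $\nabla x=0$. By (F1), $\nabla J_i=-\alpha_j\otimes J_k+\alpha_k\otimes J_j$. By the Gauss formula, the ordinary derivative of $\mathbb R^{4n+4}$-valued functions is $\partial_A=\nabla_A+C_A$, where $C_A$ is the skew-symmetric map
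$$C_Ax=A,\qquad C_AA'=K_AA'-h(A,A')x.$$

From (23) we read off two facts.

* For vertical directions, $C_{\xi_s}=J_s$.
* For horizontal $X$, the map $C_X$ sends $H$ into $V\oplus\mathbb Rx$. Also $C_X(qx)=qX$ for every $q\in\mathrm{span}(\mathrm{Id},J_1,J_2,J_3)$.

By the second fact, $[C_X,J_s]$ vanishes on $V\oplus\mathbb Rx$ and sends $H$ into $V\oplus\mathbb Rx$. Being skew-symmetric, it is zero. Hence, for every $A$,
$$\partial_AJ_s=\nabla_AJ_s+[C_A,J_s]\in\mathcal Q_x.$$
So $\mathcal Q_x$ is a fixed space $\mathcal Q$, as claimed.

Choose a point $x_0$ and put $J_s^0=J_s(x_0)$. These constant matrices identify $\mathbb R^{4n+4}$ isometrically with $\mathbb H^{n+1}$. Any two bases of $\mathcal Q$ satisfying the quaternion relations differ by an element of $SO(3)$. So every local frame can be rotated to make $J_s\equiv J_s^0$. In that frame
$$\xi_s=J_s^0x,\qquad\eta_s=\langle J_s^0x,dx\rangle,\qquad I_s=J_s^0|_H.$$
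This is the standard 3-Sasakian structure on $S^{4n+3}$. ∎

## 6. Proof of Theorem B

Let $R$ be the curvature of $\nabla$, and let $(e_m)$ be an orthonormal basis of $H$. The sub-Laplacian is $\Delta f=-\sum_m\nabla^2f(e_m,e_m)$. We need two standard trace formulas ([IMV]; see [IV1, Theorem 2.4]):
$$\begin{aligned}\mathrm{Ric}(Y,Z)&:=\sum_mg(R(e_m,Y)Z,e_m)=\big[(2n+2)T^0+(4n+10)U+2(n+2)Sg\big](Y,Z),\\ \mathcal Z(Y,Z)&:=\sum_{m,s}g(R(e_m,I_sY)Z,I_se_m)=\big[(2n-2)T^0-6(2n+1)U-6nSg\big](Y,Z).\end{aligned}$$
In the notation of those papers, $\mathcal Z(Y,Z)=4n\sum_s\zeta_s(I_sY,Z)$. We also use the divergence theorem of [IMV]: on compact $M$, the horizontal divergence of a horizontal vector field integrates to zero against the canonical volume form.

Put $\kappa=2(n-1)(2n+1)$. Then
$$(4n-1)\mathrm{Ric}+3\mathcal Z-(8n+4)(T^0-3U)=\frac\kappa{n+2}\mathcal L,\tag{25}$$
since both sides equal $4(n-1)(2n+3)T^0+8(2n-1)(n+2)U+2\kappa Sg$.

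Let $f\not\equiv0$ satisfy $\Delta f=\lambda_1f$, and keep the notation $N,f_s,a_s$ of §4. By (11), the skew part of the horizontal Hessian is $-\sum_sf_s\omega_s$. So
$$\nabla_XN=BX-\psi X-\sum_sf_sI_sX,\qquad\psi=\frac{\lambda_1}{4n}f,$$
with $B$ symmetric and trace-free. Put $b_t=\nabla^2f(\xi_t,\cdot)$. The Ricci identity for $N$ reads
$$g(R(X,Y)N,Z)=F(X,Y,Z)-F(Y,X,Z)+2\sum_t\omega_t(X,Y)b_t(Z),$$
where
$$F(X,Y,Z)=g((\nabla_XB)Y,Z)-d\psi(X)g(Y,Z)-\sum_ta_t(X)\omega_t(Y,Z).$$

Write $a=\sum_ta_t\circ I_t$, $b=\sum_tb_t\circ I_t$ and $(\operatorname{div}B)(Y)=\sum_mg((\nabla_{e_m}B)Y,e_m)$. Taking the two traces, and using $\sum_sI_sI_tI_s=I_t$, we obtain on $H$
$$\begin{aligned}\mathrm{Ric}(\cdot,N)&=\operatorname{div}B+(4n-1)d\psi-a-2b,\\ \mathcal Z(\cdot,N)&=\operatorname{div}(4\Pi B-B)-3d\psi+(4n+1)a-2b.\end{aligned}$$
By (F2), $\sum_tT_tI_t=\tau-3u$, so (12) gives $a-b=(T^0-3U)(\cdot,N)$. In the combination (25) the terms $a$ and $b$ therefore cancel, leaving
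$$\operatorname{div}\big(4(n-1)B+12\,\Pi B\big)=\kappa\Big(\frac{\mathcal L(\cdot,N)}{n+2}-\frac{\lambda_1}n\,df\Big).$$
Evaluate this on $N$ and integrate by parts:
$$\begin{aligned}\int_M\big(4(n-1)|B|^2+12|\Pi B|^2\big)&=\kappa\int_M\Big(\frac{\lambda_1}n|N|^2-\frac{\mathcal L(N,N)}{n+2}\Big)\\&\le\kappa\Big(\frac{\lambda_1}n-\frac{k_0}{n+2}\Big)\int_M|N|^2.\end{aligned}$$
Hence $\lambda_1\ge\frac n{n+2}k_0$, and equality forces $B=0$.

Multiplying $\eta$ by a positive constant leaves $\nabla$ and $\mathcal L$ unchanged, and it divides both $\lambda_1$ and $k_0$ by that constant. In the case of equality we may therefore assume $\lambda_1=4n$. Then $B=0$ is exactly (1), and Theorem A applies.

Conversely, the 3-Sasakian unit sphere has $\tau=u=0$ and $S=2$ [IMV]. So $\mathcal L=4(n+2)g$ and $\nabla^h=\nabla+K$. Linear functions satisfy $\mathrm{Hess}^hf=-fh$, hence (1), hence $\Delta f=4nf$. Thus equality holds with $k_0=4(n+2)$, and it persists under qc-homotheties. ∎

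## References

[B] O. Biquard, *Métriques d'Einstein asymptotiquement symétriques*, Astérisque 265 (2000).

[BGM] C. Boyer, K. Galicki, B. Mann, *The geometry and topology of 3-Sasakian manifolds*, J. Reine Angew. Math. 455 (1994), 183–220.

[IMV] S. Ivanov, I. Minchev, D. Vassilev, *Quaternionic contact Einstein structures and the quaternionic contact Yamabe problem*, Mem. Amer. Math. Soc. 231 (2014); arXiv:math/0611658.

[IPV1] S. Ivanov, A. Petkov, D. Vassilev, *The sharp lower bound of the first eigenvalue of the sub-Laplacian on a quaternionic contact manifold*, J. Geom. Anal. 24 (2014); arXiv:1112.0779.

[IPV2] S. Ivanov, A. Petkov, D. Vassilev, *The Obata sphere theorems on a quaternionic contact manifold of dimension bigger than seven*, J. Spectr. Theory 7 (2017), 1119–1170; arXiv:1303.0409.

[IV1] S. Ivanov, D. Vassilev, *Conformal quaternionic contact curvature and the local sphere theorem*, J. Math. Pures Appl. 93 (2010), 277–307; arXiv:0707.1289.

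[IV2] S. Ivanov, D. Vassilev, *The Lichnerowicz and Obata first eigenvalue theorems and the Obata uniqueness result in the Yamabe problem on CR and quaternionic contact manifolds*, Nonlinear Anal. 126 (2015); arXiv:1504.03259.

[MV] A. Mohamed, D. Vassilev, *The Obata first eigenvalue theorem on a seven dimensional quaternionic contact manifold*, arXiv:2012.15767.

[O] M. Obata, *Certain conditions for a Riemannian manifold to be isometric with a sphere*, J. Math. Soc. Japan 14 (1962), 333–340.
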